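# Coincidence site modules in every dimension $d\ge 3$ and for every class number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baake, Pleasants and Rehmann enumerated the coincidence site modules of certain modules in $\mathbb R^3$ under two class-number-one hypotheses. We remove both hypotheses and extend the count to every lattice in a Euclidean quadratic space of dimension $d\ge3$ over a real number field. We prove an asymptotic formula whose error exponent is optimal over $\mathbb Q$. We show that the counting function is multiplicative exactly when the genus has one class, which answers a question of Zeiner for these lattices. We also compute the Euler factors of maximal lattices, their duals and $\mathbb Z^d$ in all dimensions. This gives the exact number of coincidence site lattices of every index for $E_6,E_7,E_8$ and $\mathbb Z^5,\dots,\mathbb Z^8$.

## 1. Introduction

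Let $K\subset\mathbb R$ be a number field of degree $n$ with ring of integers $\mathfrak o$. Let $V$ be the $K$-span of a basis of $\mathbb R^d$ whose Gram matrix has entries in $K$. A *$K$-rational module* is a finitely generated $\mathfrak o$-module $\Gamma$ spanning such a space $V$. For $K=\mathbb Q$ these are the rational lattices. We do not assume that $K$ is totally real or that $\Gamma$ is free.

For an isometry $R$ of $\mathbb R^d$, the index $[\Gamma:\Gamma\cap R\Gamma]$ is finite exactly when $R\in O(V)$. Then $\Gamma\cap R\Gamma$ is a *coincidence site module* (CSM). Let $f(m)$ be the number of distinct CSMs of index $m$, and let $f^{\rm iso}(m)$ be the number of distinct copies $R\Gamma$ giving index $m$. Put
$$\Phi(s)=\sum_{m\ge1} f(m)m^{-s}.$$

The *genus* $\mathcal G$ of $\Gamma$ is the set of $\mathfrak o$-lattices on $V$ that are isometric to $\Gamma$ at every prime. It splits into finitely many $O(V)$-orbits, called *classes*, and $h$ denotes their number. Throughout, $q=\mathrm N\mathfrak p$ for a prime $\mathfrak p$, and $\kappa=\operatorname{res}_{s=1}\zeta_K(s)$.

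### Known results

Grimmer [Gr] found $\Phi$ for the cubic lattices. Baake, Pleasants and Rehmann [BPR] treated $\Gamma=\operatorname{Im}\mathcal O\subset\mathbb R^3$, where $\mathcal O$ is a maximal order in the Hamilton quaternions $\mathbb H(K)$, assuming that both $K$ and $\mathbb H(K)$ have class number one. They proved a bijection between CSMs and reduced right ideals, an Euler product for $\Phi$, and $\sum_{m\le x}f(m)\sim\rho x^2/2$. They announced a sequel on larger class numbers, of which I know no published version.

Later work determined $\Phi$ in dimension four for the hypercubic lattices, $A_4$ and the icosian ring; see [HZ] and the survey [BZ]. For $d\ge5$ there are index formulas [Zo] and some results on the possible indices [BZ]. To my knowledge there is no formula or asymptotic for $f$ in these dimensions. Higher dimensions, and root lattices in particular, are posed as a problem in [BPR]. Zeiner [Ze] showed that $f$ is multiplicative if $f^{\rm iso}$ is, and asked about the converse.

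Two neighbouring subjects are relevant. Chenevier [Ch] proved equidistribution of Kneser $p$-neighbours over $\mathbb Q$, extending work of Schulze-Pillot and Hsia–Jöchner. This corresponds to prime index. Counting *isometries* by index is a height count of the kind studied in [STT, GMO]. Neither subject counts distinct intersections of general index.

### New results

**Theorem A.** *Let $\Gamma\subset\mathbb R^d$ be any $K$-rational module, with $d\ge3$.*

*(a) $\Phi$ continues meromorphically to $\operatorname{Re}s>d-2$. Its only pole there is a simple pole at $s=d-1$, with residue $\rho>0$ given by (12). For every $\varepsilon>0$,*
$$\sum_{m\le x}f(m)=\frac{\rho}{d-1}\,x^{d-1}+O_{\Gamma,\varepsilon}\big(x^{d-1-\frac2{n+1}+\varepsilon}\big).$$
*For $K=\mathbb Q$ the error is $O(x^{d-2+\varepsilon})$ and is not $o(x^{d-2})$. The same statements hold for $f^{\rm iso}$, with its own constant.*

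*(b) The following are equivalent: $f$ is multiplicative; $f^{\rm iso}$ is multiplicative; $h=1$.*

By the classification of one-class genera [Kn, Wa, LK], it follows that $f$ is multiplicative for $\mathbb Z^d$ only when $d\le8$, and for no rational lattice of dimension at least $11$.

The next theorem removes the hypotheses from the exact results of [BPR]. Call a nonzero right ideal of an order *reduced* if it lies in no proper two-sided ideal. Let $\mu$ be the share of the class of $\Gamma$ in the mass of its genus, defined in §3.

**Theorem B.** *Let $B$ be any quaternion algebra over $K$ with $B\otimes_K\mathbb R=\mathbb H(\mathbb R)$, and let $\mathfrak D$ be its discriminant. Let $\mathcal O$ be a maximal order and $\Gamma=\operatorname{Im}\mathcal O$.*

*(a) The map $J\mapsto\Gamma\cap\operatorname{Im}\mathcal O_\ell(J)$ is a bijection from the reduced right ideals whose left order $\mathcal O_\ell(J)$ is conjugate to $\mathcal O$ onto the CSMs of $\Gamma$. The quotient of $\Gamma$ by this CSM is $\mathfrak o/\operatorname{nr}(J)$.*

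*(b) With the Hecke eigenvalues $\tau_j(\mathfrak p)$ and weights $w_j\ge0$ specified in §5,*
$$\Phi(s)=\sum_{j=1}^h w_j\prod_{\mathfrak p\nmid\mathfrak D}\frac{1-q^{-2s}}{1-\tau_j(\mathfrak p)q^{-s}+q^{1-2s}},\qquad 
\rho=\mu\kappa\,\frac{\zeta_K(2)}{\zeta_K(4)}\prod_{\mathfrak p\mid\mathfrak D}\frac{1-q^{-1}}{1+q^{-2}}.$$
*Here $\sum_j w_j=1$, $w_1=\mu$ and $\tau_1(\mathfrak p)=q+1$.*

When all right ideals are principal, this reduces to Theorems 1 and 2 of [BPR].

For a lattice $\Lambda$ on a completion $V_{\mathfrak p}$, put
$$Z(\Lambda;t)=\sum_M t^{\operatorname{length}(\Lambda/M)},$$
summed over the distinct modules $M=\Lambda\cap g\Lambda$ with $g\in O(V_{\mathfrak p})$. If $h=1$, the completions of $R\Gamma$ can be prescribed independently, so
$$\Phi(s)=\prod_{\mathfrak p}Z(\Gamma_{\mathfrak p};q^{-s}).\tag{1}$$

To state the local factors, let $V$ temporarily be a nondegenerate quadratic space of dimension $d$ over a $p$-adic field $F$. Write $\mathfrak o$ for the integers of $F$, $\pi$ for a uniformiser and $\mathbb F_q$ for the residue field. Let $Q$ be the quadratic form, let $b(x,y)=Q(x+y)-Q(x)-Q(y)$, and let $L^\#$ be the dual of $L$ under $b$. A lattice $L$ is *maximal* if it is maximal subject to $Q(L)\subset\mathfrak o$.

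Fix a maximal lattice $L$. Call a subspace of $L/\pi L$ *admissible* if $Q$ vanishes on it and it meets the radical of $b$ trivially. Let $W_0$ be the space of zeros of $Q$ in that radical, and put $\partial=\dim W_0$. Let $r$ be the Witt index of $(L/\pi L)/W_0$, and put $e=d-\partial-2r\in\{0,1,2\}$. By the standard count of totally singular subspaces [BCN, Lemma 9.4.1], the number of admissible $k$-dimensional subspaces is
$$I_k=q^{\partial k}\binom rk_q\prod_{i=1}^k(q^{r+e-i}+1).\tag{2}$$

For a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_k\ge1)$, possibly empty, put $k_j=\#\{i:\lambda_i\ge j\}$ and
$$c_\lambda=I_{k_1}\prod_{j\ge2}\binom{k_{j-1}}{k_j}_q q^{\,k_j(d-k_{j-1})-k_j(k_j+1)/2}.\tag{3}$$
Finally, put $\nu(a)=\#\{z\in L^\#/L:\ \pi^az=0,\ \pi^aQ(z)\in\mathfrak o\}$.

**Theorem C.** *(a) For every maximal lattice $L$, in any residue characteristic,*
$$Z(L^\#;t)=\sum_\lambda c_\lambda t^{|\lambda|},\qquad Z(L;t)=\sum_\lambda\frac{c_\lambda\,t^{|\lambda|}}{\prod_i\nu(\lambda_i)}.$$
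*The first series equals $\sum_{k=0}^rI_kP_k(t)$, where the rational functions $P_k$ are determined by $P_0=1$ and*
$$P_k=t^k\sum_{l=0}^k\binom kl_q q^{\,l(d-k)-l(l+1)/2}P_l.\tag{4}$$

*(b) For the standard lattice $\mathbb Z_2^d$, define $c_\lambda$ by (3) with $q=2$, where $I_k$ now counts doubly even binary codes of length $d$ and dimension $k$. If $4\mid d$ and $\lambda\ne\emptyset$, replace the factor $I_{k_1}$ in (3) by*
$$I_{k_1}+(-1)^{d/4}\,\frac{2^{k_2}-1}{2^{k_1}-1}\,I'_{k_1},$$
*where $I'_k$ counts those codes that contain $\mathbf 1=(1,\dots,1)$. Then*
$$Z(\mathbb Z_2^d;t)=\sum_\lambda c_\lambda t^{|\lambda|}-\begin{cases}t&\text{if }8\mid d,\\0&\text{otherwise.}\end{cases}$$

The main difficulty in Theorem A arises for $d\ge4$. Many lattices in the genus can then meet $\Gamma$ in the same submodule $M$, and $M$ is a CSM if *at least one* of them is isometric to $\Gamma$. This condition is not linear, so Hecke operators do not count CSMs directly. We show that, outside a fixed finite set of primes, the ambiguity occurs only where $\Gamma/M$ is noncyclic. We absorb that part into a function on the finite set of classes, and apply Hecke operators only to the cyclic part.

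## 2. Local counting

This section uses the local notation above. A module has *type* $\lambda$ if it is isomorphic to $\bigoplus_i\mathfrak o/\pi^{\lambda_i}$.

All maximal lattices on $V$ are isometric [OM, 91:2]. Hence a lattice on which $Q$ is integral is maximal as soon as it has the same volume as $L$.

Let $L'$ be another maximal lattice and $M=L\cap L'$. If $x\in L\cap L'^\#$, then $Q$ is integral on $L'+\mathfrak ox$, so $x\in L'$. By symmetry,
$$L\cap L'^\#=M=L^\#\cap L'.\tag{5}$$
Thus $b$ induces a perfect pairing $L/M\times L'/M\to F/\mathfrak o$. Also $L^\#\cap L'^\#=(L+L')^\#$. It follows that
$$L/M,\qquad (L+L')/L,\qquad L^\#/(L^\#\cap L'^\#)$$
all have the same type, which we call the type of $L'$.

**Lemma 1.** *Exactly $c_\lambda$ submodules of $V/L$ have type $\lambda$ and the form $(L+L')/L$ with $L'$ maximal.*

*Proof.* A submodule $A$ of type $\lambda$ has a basis $\pi^{-\lambda_i}v_i+L$, where the $v_i\in L$ are independent modulo $\pi$. We claim that $A$ has the required form if and only if the reductions of the $v_i$ span an admissible subspace and
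$$Q(v_l)\equiv0,\qquad b(v_i,v_l)\equiv0\pmod{\pi^{\lambda_l}}\qquad\text{for all } l \text{ and all } i<l.\tag{6}$$
These conditions depend only on the classes $v_i \bmod \pi^{\lambda_i}L$.

Suppose $A=(L+L')/L$. We may take $\pi^{-\lambda_i}v_i\in L'$, which gives (6). If a linear combination $v$ of the $v_i$ reduces into the radical of $b$, then $v/\pi\in L^\#\cap L'\subset L$ by (5). This proves admissibility.

Conversely, assume the conditions. For $l=1,\dots,k$ in turn, replace $v_l$ by $v_l+\pi^{\lambda_l}z$, where $z\in L$ solves
$$\pi^{-\lambda_l}b(v_i,v_l)+b(v_i,z)=0\quad(i<l),\qquad \pi^{-\lambda_l}Q(v_l)+b(v_l,z)+\pi^{\lambda_l}Q(z)=0.\tag{7}$$
Modulo $\pi$ this is a linear system of rank $l$, by admissibility. Hensel's lemma therefore gives a solution.

The vectors $y_i=\pi^{-\lambda_i}v_i$ now span a totally isotropic subspace. Put
$$M=\{x\in L: b(x,y_i)\in\mathfrak o\text{ for all }i\},\qquad L'=M+\sum_i\mathfrak oy_i.$$
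Then $Q(L')\subset\mathfrak o$ and $(L+L')/L=A$. Since $v_i\in M$, we have $L\cap L'=M$. The map $x\mapsto(b(x,v_i))_i$ from $L$ to $\mathfrak o^k$ is onto, so $[L:M]=|A|=[L':M]$. Hence $L'$ is maximal, and the claim follows.

By Birkhoff's formula (see [Bu]), the total number of submodules of type $\lambda$ in $V/L$ is
$$\binom d{k_1}_q\prod_{j\ge2}\binom{k_{j-1}}{k_j}_q q^{k_j(d-k_{j-1})}.$$
They all have equally many bases. It therefore suffices to find the proportion of independent tuples $(v_i\bmod\pi^{\lambda_i})$ that satisfy our conditions.

Choose the tuple one $\pi$-adic digit at a time. The first digits succeed with proportion $I_{k_1}/\binom d{k_1}_q$. At step $j\ge2$ we add $\pi^{j-1}z_l$ to $v_l$, successively for $l=1,\dots,k_j$. Condition (6) modulo $\pi^j$ imposes $l$ affine-linear equations on $z_l\bmod\pi$. Their linear parts $b(v_1,\cdot),\dots,b(v_l,\cdot)$ are independent. So step $j$ succeeds with proportion $q^{-k_j(k_j+1)/2}$. Multiplying gives (3). ∎

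Put $\alpha_\lambda=q^{\sum_i(i-1)\lambda_i}=\prod_jq^{k_j(k_j-1)/2}$.

**Lemma 2.** *Let $L'$ be maximal of type $\lambda$. There are exactly $\alpha_\lambda\prod_i\nu(\lambda_i)$ maximal lattices $L''$ with $L\cap L''=L\cap L'$, and exactly $\alpha_\lambda$ with $L+L''=L+L'$.*

*Proof.* Put $M=L\cap L'$. The form $Q$ induces a nondegenerate $F/\mathfrak o$-valued quadratic form on $M^\#/M$. The submodules $Y=L/M$ and $Y'=L'/M$ are totally isotropic and dual to each other. Hence
$$M^\#/M=(Y\oplus Y')\perp D.$$
Here $L^\#/M=Y^\perp=Y\oplus D$, so $D\cong L^\#/L$ as a quadratic module.

Suppose $L''$ is maximal and $L\cap L''=M$. Then $L''/M$ is totally isotropic of order $|Y'|$, and by (5) it meets $Y\oplus D$ trivially. So it is the graph of a homomorphism $(\xi,\gamma):Y'\to Y\oplus D$ satisfying
$$b(y,\xi y)+Q(\gamma y)=0\qquad(y\in Y').$$
Conversely, every such graph defines such an $L''$.

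Fix a basis $y_i$ of $Y'$. Giving $\gamma$ amounts to giving elements $z_i=\gamma y_i\in D$ with $\pi^{\lambda_i}z_i=0$. Giving $\xi$ amounts to giving arbitrary elements
$$x_{il}=b(y_i,\xi y_l)\in\pi^{-\min(\lambda_i,\lambda_l)}\mathfrak o/\mathfrak o.$$
The isotropy condition reads $x_{ii}=-Q(z_i)$ and $x_{il}+x_{li}=-b(z_i,z_l)$ for $i<l$. It is solvable exactly when $\pi^{\lambda_i}Q(z_i)=0$ for all $i$. It then has $\prod_{i<l}q^{\lambda_l}=\alpha_\lambda$ solutions. This proves the first count.

By (5), $M=L\cap(L+L')^\#$ is determined by $L+L'$. So the lattices with $L+L''=L+L'$ are precisely the graphs with $\gamma=0$, and there are $\alpha_\lambda$ of them. ∎

**Proof of Theorem C(a).** The modules $L^\#\cap L'^\#$ correspond bijectively to the sums $L+L'$, so Lemma 1 gives $Z(L^\#;t)$. By Lemma 2 there are $\alpha_\lambda c_\lambda$ maximal lattices of type $\lambda$, and each of their intersections with $L$ arises $\alpha_\lambda\prod_i\nu(\lambda_i)$ times. This gives $Z(L;t)$. For (4), group the terms of the first series by $k_1=k$ and $k_2=l$. ∎

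**Proof of Theorem C(b).** Let $L=\mathbb Z_2^d$, $b(x,y)=x\cdot y$ and $Q(x)=x\cdot x/2$. The lattices on $V$ isometric to $L$ are the odd self-dual ones [OM, 93:16]. For self-dual $L'$ we have $L\cap L'=(L+L')^\#$, so we again count the modules $A=(L+L')/L$. We first allow all self-dual $L'$.

The criterion is still (6). Modulo $2$ it says that the $v_i$ span a doubly even code. Necessity follows as before, because $2\lambda_l-1\ge\lambda_l$. For sufficiency use (7), omitting the last equation when $\lambda_l=1$. In that case (6) already gives $y_l\cdot y_l\in\mathbb Z_2$. When $\lambda_l\ge2$, the polynomial $2^{\lambda_l}Q(z)$ has even coefficients, so Hensel's lemma applies. The resulting $L'$ is integral and has the volume of $L$, so it is self-dual.

The count of digits changes only at $j=2$, where
$$Q(v+2z)\equiv Q(v)+2\,(v+\mathbf 1)\cdot z\pmod4.$$
The linear parts of the equations for $z_l$ are now $v_1,\dots,v_{l-1},v_l+\mathbf 1$. They are independent if the code $C$ spanned by $v_1,\dots,v_{k_2}$ does not contain $\mathbf 1$.

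Suppose $\mathbf 1\in C$, which forces $4\mid d$. The equations at this step say that $Q$ vanishes modulo $4$ on the span of $v_1,\dots,v_{k_2}$. We may therefore change basis and assume $v_1\equiv\mathbf 1 \pmod 2$. Every lift of $v_1$ has $v_1\cdot v_1\equiv d\pmod8$, and the equations for $l\ge2$ remain independent. So the number of lifts is multiplied by $1+(-1)^{d/4}$. Among the ordered bases of a $k_1$-dimensional code containing $\mathbf 1$, the proportion with $\mathbf 1\in C$ is $(2^{k_2}-1)/(2^{k_1}-1)$. This gives the stated $c_\lambda$.

It remains to discard those $A$ that arise only from even $L'$. If $L'$ is even, so is $L\cap L'$, and hence $\mathbf 1/2\in(L\cap L')^\#=L+L'$.

Suppose first that $A\ne\langle\mathbf 1/2\rangle$. Choose a nonzero homomorphism $A\to\frac12\mathbb Z_2/\mathbb Z_2$ that kills $\mathbf 1/2$. It has the form $y\mapsto y\cdot z$ with $z\in L$, and $z\cdot z\equiv z\cdot\mathbf 1\equiv0\pmod2$. The map $u(y)=y+2(y\cdot z)z$ has unit determinant, satisfies $u(y)\equiv y\pmod L$ on $L'$, and
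$$u(y)\cdot u(y')=y\cdot y'+4(y\cdot z)(y'\cdot z)(1+z\cdot z).$$
So $u(L')$ is odd and self-dual, and it gives the same $A$.

If $A=\langle\mathbf 1/2\rangle$, then every corresponding $L'$ is generated by the even sublattice of $L$ and a vector of norm congruent to $d/4$ modulo $2$. So this single module must be discarded exactly when $8\mid d$. ∎

**Lemma 3.** *Let $\sigma>d-2$.*

*(a) For maximal $L$, the sum of $[L:L\cap L']^{-\sigma}$ over the maximal lattices $L'$ of noncyclic type is $O_{d,\sigma}(q^{-2})$.*

*(b) For any lattice $\Lambda$ on $V$, the sum of $[\Lambda:\Lambda\cap\Lambda']^{-\sigma}$ over $\Lambda'\in O(V)\Lambda$ converges.*

*Proof.* We have $\binom kl_q\le4q^{l(k-l)}$, and at most $d$ of the binomial coefficients in (3) differ from $1$. By (2), $I_k\ll_dq^{k(d-k)-k(k+1)/2}$. Hence
$$\alpha_\lambda c_\lambda\ll_d\prod_jq^{k_j(d-1-k_j)}.$$
Write $\sigma=d-2+\varepsilon$ and $x_k=q^{-k(k-1+\varepsilon)}$. The sum over all types is $\ll_d\prod_{k=1}^d(1-x_k)^{-1}$, which is finite. The sum over types with $k_1\ge2$ is
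$$\ll_d(1-x_1)^{-1}\Big(\prod_{k=2}^d(1-x_k)^{-1}-1\Big)\ll_{d,\varepsilon}q^{-2}.$$

For (b), scale $\Lambda$ so that $\pi^cL\subset\Lambda\subset L$ with $L$ maximal. For each $\Lambda'$ choose $g$ with $\Lambda'=g\Lambda$. Then
$$[L:L\cap gL]\le[L:\Lambda]\,[\Lambda:\Lambda\cap\Lambda'].$$
Since $\pi^cgL\subset\Lambda'\subset gL$, each $gL$ arises from boundedly many $\Lambda'$. So convergence for $L$ implies convergence for $\Lambda$. ∎

## 3. Neighbour operators

We return to the global setting, with $d\ge3$. Let $G=SO(V)$, let $\mathbb A$ be the adeles of $K$, and let $\theta$ be the spinor norm. Every local lattice is preserved by a reflection, so $G(\mathbb A_f)$ acts transitively on $\mathcal G$. Let $U$ be the stabiliser of $\Gamma$, and put
$$X=G(K)\backslash\mathcal G=G(K)\backslash G(\mathbb A)/G(K_\infty)U.$$

Since $V$ is anisotropic, $G(K)\backslash G(\mathbb A)$ is compact. Its invariant probability measure induces a measure $\operatorname{vol}$ on the finite set $X$. Let $\mu$ be the measure of the class of $\Gamma$. If $K$ is totally real and $V$ is totally definite, then
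$$\mu=|O(\Gamma)|^{-1}\Big/\sum_{i=1}^h|O(\Gamma_i)|^{-1},$$
where the $\Gamma_i$ represent the classes.

The space $L^2(G(K)\backslash G(\mathbb A))$ is a direct sum of irreducible representations. So $L^2(X)$ has an orthonormal basis $\phi_1=1,\phi_2,\dots$ in which each $\phi_j$ lies in an irreducible automorphic representation $\Pi_j$.

Let $S$ be a finite set of primes containing the dyadic primes and those at which $\Gamma$ is not self-dual. For $\mathfrak p\notin S$, the lattice $\Gamma_{\mathfrak p}$ is maximal, $\nu\equiv1$, and $I_1=q^{d-2}+O(q^{d-3})$.

For an ideal $\mathfrak a$ prime to $S$, call $\Lambda'\in\mathcal G$ an *$\mathfrak a$-neighbour* of $\Lambda\in\mathcal G$ if $\Lambda/(\Lambda\cap\Lambda')\cong\mathfrak o/\mathfrak a$. This relation is symmetric. Define $T_{\mathfrak a}\phi(\Lambda)$ as the sum of $\phi$ over the $\mathfrak a$-neighbours of $\Lambda$. Then $T_{\mathfrak a\mathfrak a'}=T_{\mathfrak a}T_{\mathfrak a'}$ for coprime ideals, and §2 gives
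$$\deg T_{\mathfrak p^a}=I_1q^{(a-1)(d-2)}\qquad(a\ge1).$$

By the Cartan decomposition, $T_{\mathfrak p^a}$ is the Hecke operator of $g_a=\operatorname{diag}(\pi^{-a},1,\dots,1,\pi^a)$ in a Witt basis of $\Gamma_{\mathfrak p}$. As $U_{\mathfrak p}$ is hyperspecial, each $\phi_j$ is an eigenfunction. Its eigenvalues $\tau_j(\mathfrak a)$ satisfy
$$\tau_j(\mathfrak p^a)=\deg T_{\mathfrak p^a}\cdot\langle g_a\phi_j,\phi_j\rangle.\tag{8}$$

We use the following published results. Here $\Xi_q(a)\le(a+1)q^{-a/2}$ is the Harish-Chandra function of $PGL_2$ at distance $a$ in the $(q+1)$-regular tree.

* **Strong approximation** [OM, 104:4]. If $V$ is isotropic at a place $v$, then $\mathrm{Spin}(K)\,\mathrm{Spin}(K_v)$ is dense in $\mathrm{Spin}(\mathbb A)$.
* **Oh's bound** [Oh, Theorem 1.1]. Let $d\ge5$ and $\mathfrak p\notin S$, so that $G(K_{\mathfrak p})$ has rank at least two. Take a unitary representation of this group with no nonzero $\mathrm{Spin}(K_{\mathfrak p})$-fixed vector, and a $U_{\mathfrak p}$-fixed unit vector $\phi$. For dominant $g$, the coefficient $|\langle g\phi,\phi\rangle|$ is at most $\prod_\alpha\Xi_q(|\operatorname{ord}\alpha(g)|)$, where $\alpha$ runs over any strongly orthogonal set of positive roots.
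* **The tempered bound** [CHH]. In a tempered representation, the coefficient of a spherical unit vector is bounded by the Harish-Chandra function of the group.
* **Jacquet–Langlands and Ramanujan** [JL, Bl]. Take an infinite-dimensional unitary automorphic representation of a totally definite quaternion algebra whose archimedean part is one-dimensional. Up to a unitary twist, it corresponds to a Hilbert newform of parallel weight $2$. It is tempered at every finite prime where the algebra splits.
* **Extension of representations** [LS, Theorem 1.1.1]. If $H\subset\tilde H$ are connected reductive groups with the same derived group, then every cuspidal representation of $H(\mathbb A)$ occurs in the restriction of a cuspidal representation of $\tilde H(\mathbb A)$.

The next lemma follows the approach of [Ch] for $K=\mathbb Q$ and $a=1$, where the use of Oh's bound is credited to A. Page.

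**Lemma 4.** *After enlarging $S$, each $j$ is of one of the following kinds.*

*(I) After normalisation, $\phi_j=\chi_j\circ\theta$ for a Hecke character $\chi_j$ of order at most two, trivial only for $j=1$. Then $\tau_j(\mathfrak a)=\chi_j(\mathfrak a)\deg T_{\mathfrak a}$.*

*(II) $|\tau_j(\mathfrak p^a)|\ll_d(a+1)^2q^{a(d-3)}$ for all $\mathfrak p\notin S$ and $a\ge1$.*

*(III) $d\in\{3,4\}$, and there is a Hilbert newform $\mathbf f_j$ over $K$ of parallel weight $2$ and trivial character, with eigenvalues $|u_{\mathfrak p}|\le2\sqrt q$, such that for $\mathfrak p\notin S$ and $a\geq 1$,*
$$\tau_j(\mathfrak p^a)=(q^a+q^{a-1})^{d-3}u_{\mathfrak p,a},\qquad 1+\sum_{a\ge1}u_{\mathfrak p,a}t^a=\frac{1-t^2}{1-u_{\mathfrak p}t+qt^2}.$$

*Proof.* Suppose $\Pi_j$ has a nonzero vector fixed by $\mathrm{Spin}(K_v)$ for some isotropic place $v$. The image of this group is normal, so it fixes all of $\Pi_j$. By strong approximation, $\mathrm{Spin}(\mathbb A)$ acts trivially. Thus $\Pi_j$ is a character that factors through $\theta$.

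Modulo squares, $\theta(G(\mathbb A))$ consists of the ideles positive at the definite real places, and $\theta(G(K))$ consists of the elements of $K^\times$ with that property [OM, 91:6, 101:8]. So the character comes from a Hecke character. Since $\theta(g_a)=\pi^a$ modulo squares, $j$ is of kind (I).

This covers every $j$ if $V$ is isotropic at an archimedean place. Assume from now on that $K$ is totally real, $V$ is totally definite, and $j$ is not of kind (I).

*The case $d\ge5$.* The roots $e_1\pm e_2$ are strongly orthogonal, and both take the value $\pi^{-a}$ on $g_a$. Oh's bound gives $|\langle g_a\phi_j,\phi_j\rangle|\le(a+1)^2q^{-a}$. By (8), $j$ is of kind (II).

*The case $d=3$.* Here $G=B^\times/\mathbb G_m$ for a totally definite quaternion algebra $B$. The operator $T_{\mathfrak p^a}$ sums over the vertices at distance $a$ in the $(q+1)$-regular tree, so
$$\sum_{a\ge0}T_{\mathfrak p^a}t^a=(1-t^2)(1-T_{\mathfrak p}t+qt^2)^{-1}.\tag{9}$$
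By Jacquet–Langlands and Ramanujan, $j$ is of kind (III).

*The case $d=4$.* The even Clifford algebra $B$ is a totally definite quaternion algebra over a quadratic étale $K$-algebra $E$. We have $G=H/\mathbb G_m$, where $H=\{x\in B^\times:\operatorname{nr}x\in\mathbb G_m\}$. At $\mathfrak p\notin S$, the building is a product of two $(q+1)$-regular trees or a single $(q^2+1)$-regular tree. In each tree, $g_a$ moves the base vertex by distance $a$.

By [LS], the pullback of $\Pi_j$ to $H(\mathbb A)$ occurs in an automorphic representation $\tilde\Pi$ of $B^\times$. The archimedean part of $\tilde\Pi$ has a vector fixed by the norm-one group, so it is one-dimensional. The representation $\tilde\Pi$ has one tensor factor for each field factor of $E$. They are not all one-dimensional, since $j$ is not of kind (I).

If all factors are infinite-dimensional, then $\Pi_{j,\mathfrak p}$ is tempered. So $|\langle g_a\phi_j,\phi_j\rangle|$ is at most $\Xi_q(a)^2$ or $\Xi_{q^2}(a)$, and $j$ is of kind (II).

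Otherwise $B=B_1\times B_1$ and, after ordering the factors, $\tilde\Pi=\Pi'\otimes(\eta\circ\operatorname{nr})$ with $\Pi'$ infinite-dimensional. The two reduced norms agree on $H$. Hence $\Pi_j$ is the pullback, through the first projection, of the twist of $\Pi'$ by $\eta$. This twist has trivial central character; let $\mathbf f_j$ be its newform. Then $\langle g_a\phi_j,\phi_j\rangle=u_{\mathfrak p,a}/(q^a+q^{a-1})$, while $\deg T_{\mathfrak p^a}=(q^a+q^{a-1})^2$. So $j$ is of kind (III). ∎

## 4. Proof of Theorem A

### Step 1: separating the cyclic part

For $\Lambda,\Lambda'\in\mathcal G$, call the submodule $M=\Lambda\cap\Lambda'$ of $\Lambda$ *exceptional* if there is no $\mathfrak p\notin S$ at which $\Lambda_{\mathfrak p}/M_{\mathfrak p}$ is nonzero and cyclic. Its *index ideal* is $\prod_{\mathfrak p}\mathfrak p^{\operatorname{length}(\Lambda_{\mathfrak p}/M_{\mathfrak p})}$.

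Let $\psi_{\mathfrak b}(\Lambda)$ be the number of distinct exceptional submodules of $\Lambda$ that have index ideal $\mathfrak b$ and the form $\Lambda\cap\Gamma'$ with $\Gamma'\in O(V)\Gamma$. This number depends only on the class of $\Lambda$, so $\psi_{\mathfrak b}\in L^2(X)$. We claim that
$$\Phi(s)=\sum_{\mathfrak b}\ \sum_{(\mathfrak a,\mathfrak bS)=1}\frac{(T_{\mathfrak a}\psi_{\mathfrak b})(\Gamma)}{\mathrm N(\mathfrak a\mathfrak b)^s},\tag{10}$$
where $S$ is identified with the product of its primes.

Let $M=\Gamma\cap\Gamma'$ be a CSM. Write its index ideal as $\mathfrak a\mathfrak b$, where $\mathfrak a$ is the full part supported at those $\mathfrak p\notin S$ where $\Gamma_{\mathfrak p}/M_{\mathfrak p}$ is nonzero and cyclic. At these primes $\alpha_\lambda=1$ and $\nu\equiv1$. By Lemma 2, $M_{\mathfrak p}$ therefore determines $\Gamma'_{\mathfrak p}$.

Define $\Lambda$ by $\Lambda_{\mathfrak p}=\Gamma'_{\mathfrak p}$ for $\mathfrak p\mid\mathfrak a$, and $\Lambda_{\mathfrak p}=\Gamma_{\mathfrak p}$ otherwise. Then $\Lambda$ is an $\mathfrak a$-neighbour of $\Gamma$. The module $M'=\Lambda\cap\Gamma'$ agrees with $\Lambda$ at the primes dividing $\mathfrak a$ and with $M$ elsewhere. So $M'$ is counted by $\psi_{\mathfrak b}(\Lambda)$. The pair $(\Lambda,M')$ depends only on $M$, and it determines $M=\Gamma\cap M'$.

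Conversely, let $(\mathfrak a,\mathfrak bS)=1$, let $\Lambda$ be an $\mathfrak a$-neighbour of $\Gamma$, and let $M'=\Lambda\cap\Gamma'$ be counted by $\psi_{\mathfrak b}(\Lambda)$. For $\mathfrak p\mid\mathfrak a$ we have $\Lambda_{\mathfrak p}\subset\Gamma'_{\mathfrak p}$, and equality holds because the volumes agree. For the same reason $\Lambda_{\mathfrak p}=\Gamma_{\mathfrak p}$ at all other primes. So $(\Lambda,M')$ is the pair attached to $\Gamma\cap\Gamma'$. This proves (10).

Let $\beta(\mathfrak b)$ count all $\Lambda'\in\mathcal G$ for which $\Lambda\cap\Lambda'$ is exceptional with index ideal $\mathfrak b$. This function is multiplicative and independent of $\Lambda$, and $0\le\psi_{\mathfrak b}\le\beta(\mathfrak b)$. Apply Lemma 3(a) outside $S$ and Lemma 3(b) in $S$. With $\omega(\mathfrak b)$ the number of prime divisors of $\mathfrak b$, we get
$$\sum_{\mathfrak b}4^{\omega(\mathfrak b)}\beta(\mathfrak b)\,\mathrm N\mathfrak b^{-\sigma}<\infty\qquad(\sigma>d-2).\tag{11}$$

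For $f^{\rm iso}$, let $\psi_{\mathfrak b}$ count the lattices $\Gamma'$ instead of the intersections. Then (10), the bound $\psi_{\mathfrak b}\le\beta(\mathfrak b)$, and Steps 2 and 3 hold unchanged.

### Step 2: analytic continuation

Put $t=q^{-s}$ and $C_{j,\mathfrak p}=\sum_{a\ge0}\tau_j(\mathfrak p^a)t^a$. For $j$ of kind (I), (II) or (III) respectively, define
$$\mathcal L_j(s)=L(s-d+2,\chi_j),\qquad \mathcal L_j(s)=1,\qquad \mathcal L_j(s)=L(s-d+3,\mathbf f_j).$$
Here $L(s,\mathbf f_j)$ has good Euler factors $(1-u_{\mathfrak p}t+qt^2)^{-1}$. Write $\mathcal L_{j,\mathfrak p}$ for the Euler factors of $\mathcal L_j$. Expanding $\psi_{\mathfrak b}$ in the basis $\phi_j$ turns (10) into the finite sum $\Phi=\sum_j\mathcal L_jH_j$, where
$$H_j(s)=\phi_j(\Gamma)\sum_{\mathfrak b}\frac{\langle\psi_{\mathfrak b},\phi_j\rangle}{\mathrm N\mathfrak b^s}\prod_{\mathfrak p\mid\mathfrak bS}\mathcal L_{j,\mathfrak p}^{-1}\prod_{\mathfrak p\nmid\mathfrak bS}C_{j,\mathfrak p}\mathcal L_{j,\mathfrak p}^{-1}.$$

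Fix $\sigma=d-2+\varepsilon$, and use the submultiplicative norm $\|\sum a_mm^{-s}\|=\sum|a_m|m^{-\sigma}$. Direct calculation gives
$$C_{j,\mathfrak p}\mathcal L_{j,\mathfrak p}^{-1}=\begin{cases}1+\chi_j(\mathfrak p)(I_1-q^{d-2})t&\text{kind (I)},\\ 1-t^2&\text{kind (III), }d=3,\\ 1+u_{\mathfrak p}t-(2q^2+q)t^2&\text{kind (III), }d=4.\end{cases}$$
These formulas, and the bound defining kind (II), show that in every case
$$\|C_{j,\mathfrak p}\mathcal L_{j,\mathfrak p}^{-1}-1\|\ll q^{-1-\varepsilon}.$$
So the last product in $H_j$ has norm bounded independently of $\mathfrak b$. Moreover $\|\mathcal L_{j,\mathfrak p}^{-1}\|\le4$ and $|\langle\psi_{\mathfrak b},\phi_j\rangle|\le\beta(\mathfrak b)$. By (11), each Dirichlet series $H_j$ converges absolutely for $\operatorname{Re}s>d-2$.

The functions $\mathcal L_j$ are entire, except for $\mathcal L_1(s)=\zeta_K(s-d+2)$. This gives the continuation, with residue
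$$\rho=\kappa H_1(d-1)=\kappa\sum_{\mathfrak b}\frac{\langle\psi_{\mathfrak b},1\rangle}{\mathrm N\mathfrak b^{d-1}}\prod_{\mathfrak p\mid\mathfrak bS}\Big(1-\frac1q\Big)\prod_{\mathfrak p\nmid\mathfrak bS}\Big(1-\frac1q+\frac{I_1}{q^{d-1}}\Big).\tag{12}$$
All terms are nonnegative. The term $\mathfrak b=\mathfrak o$ is positive, because $\langle\psi_{\mathfrak o},1\rangle=\mu$.

### Step 3: the error term

We use Landau's estimate in the form given in [FI, Proposition 1.1]. Consider an $L$-function of degree $N$ over $\mathbb Q$ with the standard analytic continuation and functional equation, and with coefficients $O(m^\varepsilon)$. The sum of its coefficients up to $y$ equals the polar term plus $O(y^{1-2/(N+1)+\varepsilon})$.

Let $A_j(y)$ be the summatory function of the coefficients of $\mathcal L_j$. Put $\vartheta=d-1-\frac2{n+1}+\varepsilon$, with $\varepsilon$ small enough that $d-2<\vartheta<d-1$. We claim that
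$$A_j(y)=\delta_{j1}\frac{\kappa\,y^{d-1}}{d-1}+O(y^\vartheta)\qquad(y>0).$$
This is trivial for $y<1$ and for kind (II). For kind (I) it follows from Landau's estimate with $N=n$ and partial summation.

For kind (III), apply the estimate with $N=2n$ to $L(s+\frac12,\mathbf f_j)$. Partial summation gives $A_j(y)\ll y^{d-\frac32-\frac2{2n+1}+\varepsilon}$. This suffices, since $\frac12+\frac2{2n+1}\ge\frac2{n+1}$ for all $n\ge1$.

Write $H_j(s)=\sum_m h_j(m)m^{-s}$. Absolute convergence at $s=\vartheta$ now yields
$$\sum_{m\le x}f(m)=\sum_j\sum_{m\ge1}h_j(m)A_j(x/m)=\frac{\rho\,x^{d-1}}{d-1}+O(x^\vartheta).$$

### Step 4: sharpness and multiplicativity

Let $y\in X$ be represented by $g\Gamma$. The number of $\mathfrak p$-neighbours of $\Gamma$ lying in $y$ is
$$\operatorname{vol}(y)\sum_j\tau_j(\mathfrak p)\,\phi_j(\Gamma)\overline{\phi_j(y)}.$$
By Chebotarev's theorem, there are infinitely many $\mathfrak p$ of prime norm such that $\chi_j(\mathfrak p)=\chi_j(\theta(g))$ for all $j$ of kind (I). For these primes, each term of kind (I) equals $I_1$. All other terms are $O(q^{d-5/2})$. This proves:

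$(\ast)$ *For each class in $\mathcal G$, there are infinitely many $\mathfrak p$ of prime norm for which the number of $\mathfrak p$-neighbours of $\Gamma$ in that class is $\gg q^{d-2}$.*

Take $K=\mathbb Q$ and the class of $\Gamma$. Then $f(p)=f^{\rm iso}(p)\gg p^{d-2}$ for infinitely many $p$. The main term in (a) is continuous in $x$, so the error cannot be $o(x^{d-2})$. This completes (a).

If $h=1$, the completions of $R\Gamma$ can be chosen independently, so $f$ and $f^{\rm iso}$ are both multiplicative.

Suppose $h>1$, and let $\Gamma=\Gamma_1,\dots,\Gamma_h$ represent the classes. For a rational prime $p$ lying below no prime of $S$, let $W_p(i,l)$ count the $\mathfrak p$-neighbours of $\Gamma_i$ in the class of $\Gamma_l$, summed over all $\mathfrak p$ of norm $p$. By $(\ast)$ and symmetry of the neighbour relation, there are distinct such primes $p,p'$ with $W_p(1,2)>0$ and $W_{p'}(2,1)>0$.

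Quotients of order $p$, $p'$ or $pp'$ are cyclic, so $f=f^{\rm iso}$ at these three indices by Lemma 2. Since $T_{\mathfrak p\mathfrak p'}=T_{\mathfrak p}T_{\mathfrak p'}$,
$$f(pp')=\sum_{l=1}^hW_p(1,l)W_{p'}(l,1)>W_p(1,1)W_{p'}(1,1)=f(p)f(p').$$
So neither function is multiplicative. ∎

## 5. Proof of Theorem B

We use the classical local description of maximal orders [Vo, Chapter 23]. Take $V$ to be the pure quaternions, with $Q=\operatorname{nr}$. Up to sign, its isometries are the conjugations by $B^\times$, both globally and locally.

If $\mathfrak p\mid\mathfrak D$, then $\mathcal O_{\mathfrak p}$ is the only maximal order, and all its right ideals are two-sided. So $\Gamma_{\mathfrak p}$ is fixed by every isometry, and every reduced ideal has $J_{\mathfrak p}=\mathcal O_{\mathfrak p}$.

If $\mathfrak p\nmid\mathfrak D$, identify $\mathcal O_{\mathfrak p}$ with $M_2(\mathfrak o_{\mathfrak p})$. Write elements of $V_{\mathfrak p}$ as $\left(\begin{smallmatrix}x&y\\z&-x\end{smallmatrix}\right)$, so that $Q=-x^2-yz$. Then
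$$L:=\mathcal O_{\mathfrak p}\cap V_{\mathfrak p}=\{x,y,z\in\mathfrak o_{\mathfrak p}\},\qquad \Gamma_{\mathfrak p}=\{2x,y,z\in\mathfrak o_{\mathfrak p}\}=L^\#.$$
An element of $L^\#$ on which $Q$ is integral lies in $L$. Hence $L$ is maximal.

The reduced local right ideals are the $g\mathcal O_{\mathfrak p}$ with $g\in\mathcal O_{\mathfrak p}\setminus\pi\mathcal O_{\mathfrak p}$ and $\det g\neq0$. They correspond bijectively to their left orders $g\mathcal O_{\mathfrak p}g^{-1}$, and these run through all maximal orders. By Smith normal form we may take $g=\operatorname{diag}(\pi^a,1)$, which shows that
$$\Gamma_{\mathfrak p}/(\Gamma_{\mathfrak p}\cap g\Gamma_{\mathfrak p}g^{-1})\cong\mathfrak o_{\mathfrak p}/\pi^a=\mathfrak o_{\mathfrak p}/\operatorname{nr}(g).$$
In particular, distinct maximal orders have distinct imaginary parts. The type is cyclic, so $\alpha_\lambda=1$. By the second count in Lemma 2, the intersection determines $g\Gamma_{\mathfrak p}g^{-1}$.

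Globally, $J\mapsto\Gamma_J=\operatorname{Im}\mathcal O_\ell(J)$ is therefore a bijection from the reduced right ideals onto $\mathcal G$, and $\Gamma\cap\Gamma_J$ determines $J$. The lattice $\Gamma_J$ is isometric to $\Gamma$ exactly when $\mathcal O_\ell(J)$ is conjugate to $\mathcal O$. This proves (a).

For every $\mathfrak p\nmid\mathfrak D$, including dyadic primes, $U_{\mathfrak p}=PGL_2(\mathfrak o_{\mathfrak p})$. So the definitions of $T_{\mathfrak p^a}$ and $\tau_j(\mathfrak p^a)$, and identity (9), extend to all these primes. Since $-1$ is an improper isometry of every lattice, $X$ is the set of classes.

Let $1_\Gamma$ be the indicator function of the class of $\Gamma$. By (a),
$$\Phi(s)=\sum_{(\mathfrak a,\mathfrak D)=1}(T_{\mathfrak a}1_\Gamma)(\Gamma)\,\mathrm N\mathfrak a^{-s}.$$
As in Eichler's theory of Brandt matrices, expand $1_\Gamma=\mu\sum_j\overline{\phi_j(\Gamma)}\phi_j$ and apply (9). This gives the formula for $\Phi$, with
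$$w_j=\mu\,|\phi_j(\Gamma)|^2.$$
These weights sum to $1_\Gamma(\Gamma)=1$. By Lemma 4, only the term $j=1$ has a pole at $s=2$. That term is $\mu\prod_{\mathfrak p\nmid\mathfrak D}(1+q^{-s})/(1-q^{1-s})$, and its residue is the stated $\rho$. ∎

## 6. Examples

**Hypercubic and exceptional root lattices.** The lattices $\mathbb Z^5,\dots,\mathbb Z^8$ and $E_6,E_7,E_8$ have $h=1$ [Kn]. With $Q=x\cdot x/2$ they are maximal at every prime, except for $\mathbb Z^d$ at $2$. So (1) and Theorem C determine $f$ completely. The required data are as follows.

* At self-dual primes (odd primes in the case of $\mathbb Z^d$), $\partial=0$ and $\nu\equiv1$. Here $e=1$ for odd $d$, and $e=1-\left(\frac{(-1)^{d/2}\det\Gamma}{p}\right)$ for even $d$.
* For $E_6$ at $3$, $(\partial,r,e)=(1,2,1)$ and $\nu(a)=3$ for $a\ge1$.
* For $E_7$ at $2$, $(\partial,r,e)=(0,3,1)$, $\nu(1)=1$, and $\nu(a)=2$ for $a\ge2$.
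* For $\mathbb Z^5,\dots,\mathbb Z^8$ at $2$, the sequences $(I_1,I_2,\dots)$ are $(5)$, $(15,15)$, $(35,105,30)$ and $(71,455,345,30)$. For $d=8$, $(I'_1,\dots,I'_4)=(1,35,105,30)$.

| $\Gamma$ | $f(2)$ | $f(3)$ | $f(4)$ | $f(5)$ |
|---|---|---|---|---|
| $\mathbb Z^5$ | 5 | 40 | 40 | 156 |
| $\mathbb Z^6$ | 15 | 112 | 255 | 806 |
| $\mathbb Z^7$ | 35 | 364 | 1225 | 3906 |
| $\mathbb Z^8$ | 70 | 1120 | 5063 | 19656 |
| $E_6$ | 27 | 40 | 477 | 756 |
| $E_7$ | 63 | 364 | 1323 | 3906 |
| $E_8$ | 135 | 1120 | 10215 | 19656 |

For instance,
$$\Phi_{\mathbb Z^5}(s)=\frac{1-3\cdot2^{-s}}{1-2^{3-s}}\prod_{p>2}\left(1+(p+1)(p^2+1)\,\frac{p^{-s}+p^{-2s}-(p-1)p^{2-3s}}{(1-p^{3-s})(1-p^{3-2s})}\right).$$
As a check, for $d=4$ and $r=2$ recursion (4) gives
$$\frac{1+(2q+1)t+(q+2)t^2+qt^3}{(1-q^2t)(1-qt^2)},$$
which is the known Euler factor of $\mathbb Z^4$ at odd primes [BZ].

**Class number two.** Let $B/\mathbb Q$ have discriminant $11$, and let $\mathcal O$ be a maximal order containing a square root of $-1$. The two classes have rotation groups of orders $4$ and $6$, and $\mu=3/5$. The second eigenfunction belongs to the newform of level $11$, for which $\tau_2(2)=-2$ and $\tau_2(3)=-1$. Theorem B gives $f(2)=1$, $f(3)=2$ and $f(6)=8$.

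**A correction to [BPR].** Remark 5 of [BPR] states that the body-centred and face-centred icosahedral modules have the same generating function. This is true for $f^{\rm iso}$, but false for $f$.

Up to scale, these modules are $\operatorname{Im}\mathbb I$ and $\mathbb I\cap V$, where $\mathbb I$ is the icosian ring. Locally they are the lattices $L^\#$ and $L$ of §5. At the prime $2$ of $\mathbb Q(\sqrt5)$ we have $q=4$, $\nu(1)=1$, and $\nu(a)=4$ for $a\ge2$. With $t=4^{-s}$, Theorem C gives
$$Z(L^\#;t)=1+5t+\frac{20t^2}{1-4t},\qquad Z(L;t)=1+5t+\frac{5t^2}{1-4t}.$$
So the face-centred module has $5$ CSMs of index $16$, while the body-centred module has $20$. Their other Euler factors agree.
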